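\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Distinguished waves and shortest chains]{Distinguished waves and shortest chains of bandsums in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $R$ is a nonseparating curve on the boundary of a genus two handlebody $H$, each connected Heegaard diagram of $R$ without cut-vertices singles out a wave based at $R$. A theorem of Berge says that this \emph{distinguished wave} does not depend on the diagram. We give a short, self-contained proof, which compares two diagrams without reducing their complexity. Join them by as few bandsums as possible. Then:
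\begin{itemize}
\item $R$ meets every wave of every pants decomposition along the way, since a wave missing $R$ would contain a wave of the first or last disk system.
\item The three diagrams in such a pants decomposition have the same distinguished wave.
\end{itemize}
We also give a direct proof of Berge's theorem that only the slope of the distinguished wave can fill $H[R]$ to $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\;\#\;L(p,q)$. It does not use the wave theorems of Homma--Ochiai--Takahashi and Negami--Okita.
\end{abstract}

\maketitle

\begin{center}
{CONTENTS}
\end{center}
\noindent \textbf{Section \ref{intro})} Introduction.

\noindent \textbf{Section \ref{prelim})} Preliminaries.

\noindent \textbf{Section \ref{basics})} Basics of meridian pairs and the waves in their diagrams.

\noindent \textbf{Section \ref{main section})} All taut pairs have the same distinguished waves.

\noindent \textbf{Section \ref{filling section})} Only the distinguished slope fills to $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\;\#\;L(p,q)$.

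\section{Introduction}
\label{intro}

If $R$ is a nonseparating simple closed curve on the boundary of a genus two handlebody $H$, an essential arc which leaves $R$ and returns to the same side of $R$ is called a \emph{wave}. Attaching a 2-handle along $R$ produces a manifold $H[R]$ bounded by a torus, and the waves visible in Heegaard diagrams of $R$ determine slopes on that torus.

In \cite{B20}, Berge selects a \emph{distinguished wave} in each diagram of $R$ which is connected and has no cut-vertex. His main theorem \cite[Theorem 4.1]{B20} is that all such diagrams select the same wave. He also shows \cite[Theorem 5.2]{B20} that no slope on $\partial H[R]$ other than the slope of this wave can yield $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\;\#\;L(p,q)$. These results have been used to locate meridians of tunnel-number-one knots, for instance in \cite{K20}.

Berge's proof of the main theorem is the only one we know of. It reduces both diagrams to minimal complexity, joins the two minimal diagrams at constant complexity, and splices the three sequences of bandsums together. It then sorts bandsums into three types, computes the effect of each type on complexity, and follows the wave through the transitions between positive and nonpositive diagrams.

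The proof in Section \ref{main section} never counts intersections with $R$. It uses a \emph{shortest} sequence of bandsums, chosen without reference to $R$. Such a sequence does not backtrack, and so a wave of one of its pants decompositions contains a wave of the next (Lemma \ref{nesting}). Hence the absence of cut-vertices at the two ends controls the whole sequence. Neither the classification of genus two diagrams nor the hyperelliptic involution is needed.

Section \ref{filling section}, which is not needed for the main theorem, treats Dehn fillings. Where \cite{B20} invokes the wave theorems of \cite{HOT80} and \cite{NO85}, we need only Haken's lemma and Waldhausen's theorem on splittings of $S^3$. The case of $S^3$ is a second application of Lemma \ref{nesting}, this time in the complementary handlebody.

\begin{rem}
The following ingredients come from earlier work.
\begin{itemize}
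\item Lemma \ref{surgery} is classical, its second part being Whitehead's reduction \cite{W36}. Lemma \ref{unique} is essentially \cite[Lemma 3.10]{B20}. Both are proved below.
\item Lemma \ref{triple} is a symmetric form of observations about a single bandsum in \cite[Lemmas 3.8, 3.9 and 4.3]{B20}. Its hypothesis is Kobayashi's \emph{full type} condition \cite{K88}; see also \cite{S92}.
\item The language of pairs and triples is that of Cho and McCullough \cite{CM09}, for whom they are the vertices of a tree. Only connectedness is used here. The chain in Lemma \ref{sphere} is essentially their principal path.
\item Lemma \ref{nesting} is close in spirit to the study of waves of meridians by Masur \cite{M86} and by Hamenst\"adt and Hensel \cite[Section 4]{HH18}. Our contribution is its use as a replacement for complexity reduction and for the wave theorems.
\end{itemize}
\end{rem}

\section{Preliminaries}
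\label{prelim}

Throughout, $H$ is a genus two handlebody, $\Sigma=\partial H$, and $R$ is a nonseparating curve in $\Sigma$. Curves are simple, closed and essential. A \emph{multicurve} is a set of disjoint nonisotopic curves, which we identify with its union. Curves are represented by geodesics of a fixed hyperbolic metric, so no two form a bigon. This loses nothing, since a multicurve meeting $R$ minimally can be made geodesic by an isotopy of $\Sigma$ preserving $R$. Arcs are taken transverse to the curves they cross, and their endpoints may slide during isotopies.

\begin{defn}\textbf{Waves and surgery.}\hfill

Suppose $\Gamma$ is a multicurve and $c\in\Gamma$. A \emph{wave of $\Gamma$ based at $c$} is an essential properly embedded arc $w$ in $\Sigma$ cut open along $\Gamma$, with both ends on the same side, $c^+$ or $c^-$, of $c$. It is then also a wave of each subset of $\Gamma$ containing $c$. \emph{Surgery along $w$} yields the two curves formed by $w$ and an arc of $c$.
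\end{defn}

\begin{defn}\textbf{Pairs, triples and chains.}\hfill

A \emph{meridian} of $H$ is a nonseparating curve which bounds a disk in $H$. A multicurve of two meridians is a \emph{pair}, and a multicurve of three is a \emph{triple}. Pairs are exactly the boundaries of complete sets of meridian disks. A pair cuts $\Sigma$ into a four-holed sphere, in which every curve bounds a disk in $H$. A triple cuts $\Sigma$ into two pairs of pants, each bounded by one side of each of the three curves.

A \emph{chain} is a sequence of pairs $\Delta_0,\dots,\Delta_n$ such that $\Pi_i=\Delta_{i-1}\cup\Delta_i$ is a triple for $1\le i\le n$. Thus each step replaces one curve of a pair by a bandsum of the two. In a shortest chain between two pairs, $\Pi_i\ne\Pi_{i+1}$, since otherwise $\Delta_i$ could be skipped.
\end{defn}

\begin{rem}
\label{outermost}
If a meridian $D$ crosses a multicurve $\Gamma$ of meridians, then $D$ contains a wave of $\Gamma$ along which surgery yields curves bounding disks in $H$. To find it, make the disks bounded by $D$ and $\Gamma$ meet in arcs, and take an outermost subdisk of the disk bounded by $D$.
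\end{rem}

\begin{defn}\textbf{Taut pairs.}\hfill

Suppose $\Delta=\{A,B\}$ is a pair. The Heegaard diagram of $R$ with respect to $\Delta$ has a plane \emph{graph}, whose vertices are the four holes $A^\pm,B^\pm$ and whose edges are the arcs into which $\Delta$ cuts $R$. Say $\Delta$ is \emph{taut} for $R$ if this graph is connected and has no cut-vertex, that is, it stays connected when any one vertex is deleted.
\end{defn}

\begin{rem}
\label{taut}
\emph{A pair is taut for $R$ if and only if $R$ meets all its waves.} Indeed, a wave based at one vertex separates the other three, so it must meet $R$ if the pair is taut. Conversely, if the plane graph is disconnected or has a cut-vertex, one of its faces contains such an arc.

It follows that a curve $R$ with a taut pair $\Delta$ crosses every meridian $D$. For if $R$ did not cross $D$, then $D$ could not cross $\Delta$, by Remark \ref{outermost}, and so the graph would be disconnected.
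\end{rem}

\section{Basics of meridian pairs and the waves in their diagrams}
\label{basics}

\begin{lem}\textbf{\emph{Surgery on a pair.}}\hfill
\label{surgery}
\begin{enumerate}
\item Any two pairs $\Delta$ and $\Delta'$ are joined by a chain.
\item Suppose $R$ crosses both curves of a pair $\Delta=\{A,B\}$ but misses a wave of $\Delta$ based at $A$. Then there is a triple $\{A,B,C\}$ with $|C\cap R|<|A\cap R|$.
\end{enumerate}
\end{lem}

\begin{proof}
A wave $w$ of $\Delta=\{A,B\}$, based at $A^+$ say, cuts off an annulus around a single vertex $V$. If $V\ne A^-$, then $w$ and the arc of $A^+$ outside this annulus form a meridian $C$ such that $\{A,B,C\}$ is a triple.

(1) Pairs which do not cross are equal or lie in one triple. Otherwise take $w\subset\Delta'$, by Remark \ref{outermost}. Every arc of $\Delta'$ leaving $V$ ends on $A^+$, which also carries the ends of $w$. So $V\neq A^-$, and $\{B,C\}$ crosses $\Delta'$ fewer times than $\Delta$ does. Now use induction.

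(2) Take $w$ to be the given wave. Every edge leaving $V$ ends on $A^+$. If $V$ were $A^-$, these edges would make up all of $R$, and $R$ would miss $B$. So $C$ is defined, and it avoids the points where these edges meet $A^+$.
\end{proof}

\begin{defn}\textbf{Positive and nonpositive multicurves.}\hfill

A multicurve is \emph{nonpositive} for $R$ if one of its curves crosses $R$ in both directions, and \emph{positive} otherwise. For taut pairs, this agrees with the usage of \cite{B20}.
\end{defn}

\begin{lem}\textbf{\emph{A nonpositive multicurve determines one wave on each side of $\boldsymbol R$.}}\hfill
\label{unique}

Suppose $\Gamma$ is nonpositive for $R$. Then $\Gamma$ contains waves $\omega^+$ and $\omega^-$ of $R$, based at $R^+$ and $R^-$, and every wave of $R$ which misses $\Gamma$ or lies in $\Gamma$ is isotopic to one of them. Surgery along either yields the same two distinct nonseparating curves $m_1,m_2$, and these are parallel and essential in $\partial H[R]$.
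\end{lem}

\begin{proof}
Going around a curve of $\Gamma$ which crosses $R$ in both directions, the sign of the crossings changes from $+$ to $-$ somewhere and from $-$ to $+$ somewhere. This gives disjoint waves $\omega^\pm$ in the twice-holed torus $F$ obtained by cutting $\Sigma$ along $R$.

If $\omega^-$ separated $F$, it would cut off an annulus around $R^+$, leaving no room for $\omega^+$. So $\omega^-$ cuts $F$ into a pair of pants, bounded by $R^+$ and the curves $m_1,m_2$ obtained by surgery along $\omega^-$. Up to isotopy, this pair of pants contains just one essential arc from $R^+$ to itself, and surgery along that arc yields $m_1,m_2$. The same holds with the sides exchanged. Finally, $m_1\cup m_2$ cuts $F$ into two pairs of pants, which become annuli from $m_1$ to $m_2$ when $R^\pm$ are capped off.
\end{proof}

Suppose next that $\{A,B\}$ is taut and positive. Orient $R$, and label the vertices so that every edge runs from $\{A^+,B^+\}$ to $\{A^-,B^-\}$. Tautness forces all four kinds of edge to occur. So the graph is the square $A^+A^-B^+B^-$ with each side replaced by a band of parallel edges, and its faces are rectangles and two octagons. In each octagon, the arc joining the $A^+A^-$ edge to the $B^+B^-$ edge is called a \emph{horizontal wave}.

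\begin{defn}\textbf{The distinguished waves of a taut pair} \cite{B20}\textbf{.}\hfill

If a taut pair is nonpositive, its \emph{distinguished waves} are the two waves given by Lemma \ref{unique}. If it is positive, they are its two horizontal waves.
\end{defn}

Berge counts the two as a single wave, because the hyperelliptic involution exchanges them.

\section{All taut pairs have the same distinguished waves.}
\label{main section}

\begin{thm}\textbf{\emph{The distinguished waves depend only on $\boldsymbol H$ and $\boldsymbol R$.}}\hfill
\label{main}

Suppose $R$ is a nonseparating curve on the boundary of a genus two handlebody, and the pairs $\Delta$ and $\Delta'$ are both taut for $R$. Then $\Delta$ and $\Delta'$ have the same distinguished waves, up to isotopy keeping endpoints on $R$.
\end{thm}

\begin{proof}
By Lemma \ref{surgery}(1), there is a shortest chain $\Delta=\Delta_0,\dots,\Delta_n=\Delta'$. We claim that $R$ meets every wave of every triple $\Pi_i=\Delta_{i-1}\cup\Delta_i$.

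Let $w$ be such a wave. Reversing the chain if necessary, assume $w$ is based at a curve of $\Delta_i$. If $i<n$, then $\Pi_i\ne\Pi_{i+1}$, so Lemma \ref{nesting} below shows that $w$ contains a wave of $\Pi_{i+1}$ based at a curve of $\Delta_{i+1}$. Continuing in this way, $w$ contains a wave of $\Delta_n$. Since $\Delta_n$ is taut, $w$ meets $R$, as claimed.

Now Lemma \ref{triple} below, applied to each $\Pi_i$, shows that $\Delta_{i-1}$ and $\Delta_i$ are taut and have the same distinguished waves.
\end{proof}

\begin{lem}\textbf{\emph{Waves of adjacent triples are nested.}}\hfill
\label{nesting}

Suppose $\Delta$ is a pair, and $\Delta\cup X$ and $\Delta\cup Y$ are distinct triples. Then every wave $w$ of $\Delta\cup X$ based at a curve of $\Delta$ contains a wave of $\Delta\cup Y$ based at $Y$.
\end{lem}

\begin{proof}
Let $P$ be the four-holed sphere obtained by cutting $\Sigma$ along $\Delta$. The arc $w$ cuts $P$ into an annulus and a pair of pants. So, up to isotopy, $X$ is the only nonperipheral curve in $P$ which misses $w$, and $w$ cannot be isotoped off $Y$.

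Both ends of $w$ lie on the same side of $Y$ in $P$. Let $Q$ be the pair of pants on the other side. The arcs of $w\cap Q$ have both ends on $Y$, and if none were essential in $Q$, then $w$ could be isotoped off $Y$. An essential one is the required wave.
\end{proof}

\begin{lem}\textbf{\emph{The three pairs in a triple of full type agree.}}\hfill
\label{triple}

Suppose $R$ meets every wave of a triple $\Pi$. Then $\Pi$ is nonpositive, each pair $\Delta\subset\Pi$ is taut, and the distinguished waves of $\Delta$ are the two waves which Lemma~\emph{\ref{unique}} assigns to $\Pi$.
\end{lem}

\begin{proof}
Consider the arcs of $R$ in either pair of pants of $\Pi$. None is a wave, since a parallel copy would miss $R$. Any two boundary circles are joined by one of these arcs, since otherwise the wave based at the third circle could be drawn missing $R$.

Write $\Delta=\{A,B\}$ and $\Pi=\{A,B,C\}$. In the graph of $\Delta$, each side of $C$ contains one $A$-vertex and one $B$-vertex. By the previous paragraph, these two are joined by an edge, no edge crosses $C$ twice, and every vertex has an edge which crosses $C$. So each of the four vertices is joined to at least two others, and $\Delta$ is taut.

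If $\Delta$ is nonpositive, so is $\Pi$, and the distinguished waves of $\Delta$ lie in $\Delta\subset\Pi$.

If $\Delta$ is positive, its edges run from $+$ vertices to $-$ vertices, so $C$ separates $\{A^+,B^-\}$ from $\{A^-,B^+\}$. Hence $C$ is crossed in one direction by the $A^+A^-$ edges, in the other direction by the $B^+B^-$ edges, and by no other edges. So $C$ is nonpositive, and each wave of $R$ contained in $C$ joins an $A^+A^-$ edge to a $B^+B^-$ edge. The two waves assigned to $\Pi$ are therefore the two horizontal waves of $\Delta$.
\end{proof}

This completes the proof of Theorem \ref{main}. The following is the form in which the result is announced in \cite{B20}.

\begin{cor}\textbf{\emph{Existence and uniqueness.}}\hfill
\label{existence}

Suppose $H[R]$ has incompressible boundary. Then $R$ has a taut pair. On each side of $R$, the distinguished wave is the only wave which appears, up to isotopy, in the diagram of every taut pair. Surgery along either distinguished wave yields the same curves $m_1,m_2$, and these represent a slope on $\partial H[R]$ depending only on $H$ and $R$.
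\end{cor}

\begin{proof}
The curve $R$ crosses every meridian. Otherwise there would be a meridian disjoint from $R$ and not isotopic to it, and its disk would compress $\partial H[R]$. So a pair $\{A,B\}$ meeting $R$ as few times as possible is taut, by Lemma \ref{surgery}(2) and Remark~\ref{taut}.

If this pair is positive, let $C$ be the curve in its square diagram which encloses $A^+$, $B^-$ and the edges between them. Then $R$ joins every two boundary circles in both pairs of pants of $\{A,B,C\}$, so it meets every wave of this triple. By Lemma~\ref{triple}, $\{A,C\}$ is taut and nonpositive. Thus a nonpositive taut pair always exists, and the remaining claims follow from Lemma \ref{unique} and Theorem \ref{main}.
\end{proof}

The slope in Corollary \ref{existence} is the \emph{distinguished slope}. The second paragraph of the proof shows that it is defined whenever $R$ has a taut pair.

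\section{Only the distinguished slope fills to $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\;\#\;L(p,q)$.}
\label{filling section}

This section uses two classical facts about a genus two Heegaard splitting $M=H\cup_\Sigma H'$ of a closed orientable 3-manifold.
\begin{itemize}
\item (Haken \cite{H68}.) If $M$ is reducible, some essential curve in $\Sigma$ bounds disks in both $H$ and $H'$.
\item (Waldhausen \cite{W68}.) If $M=S^3$, there are pairs $\{A,B\}$ of $H$ and $\{A',B'\}$ of $H'$ which are \emph{dual}: $|A\cap A'|=|B\cap B'|=1$ and $A\cap B'=B\cap A'=\emptyset$.
\end{itemize}

\begin{thm}\textbf{\emph{The distinguished slope is the only candidate meridian.}}\hfill
\label{filling}

Suppose $R$ has a taut pair in $H$, and Dehn filling of $H[R]$ along a slope $s$ yields a manifold $M$ homeomorphic to $S^3$, $S^1\times S^2$, or $(S^1\times S^2)\;\#\;L(p,q)$. Then $s$ is the distinguished slope.
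\end{thm}

\begin{proof}
The filling solid torus and the 2-handle form a genus two handlebody $H'$, with $M=H\cup_\Sigma H'$ and with $R$ a meridian of $H'$. Call a wave of $R$ \emph{meridional} if surgery along it yields curves bounding disks in $H'$.

Lemmas \ref{sphere} and \ref{reducible} below provide a taut pair of $H$ containing a meridional wave. This pair is nonpositive, so the wave is distinguished. Hence $m_1$ bounds a disk in $H'$. That disk can be chosen to miss the disk bounded by $R$, so it lies in the filling solid torus, and $m_1$ has slope $s$.
\end{proof}

In both lemmas, $M=H\cup_\Sigma H'$, and $R$ is a meridian of $H'$ with a taut pair in $H$. By Remark \ref{taut}, $R$ crosses every meridian of $H$.

\begin{lem}\textbf{\emph{Meridional waves in $\boldsymbol{S^3}$.}}\hfill
\label{sphere}

Suppose $M=S^3$. Then some pair of $H$ is taut for $R$ and contains a meridional wave of $R$.
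\end{lem}

\begin{proof}
Choose dual pairs $\Delta=\{A,B\}$ and $\Delta'_0=\{A',B'\}$, and a chain $\Delta'_0,\dots,\Delta'_n$ in $H'$ with $R\in\Delta'_n$, so that $n$ is as small as possible. Since $R$ crosses both $A$ and $B$, we have $n\geq1$. Let $\Pi'_i=\Delta'_{i-1}\cup\Delta'_i$, and let $C_i$ be the curve of $\Delta'_i$ which is not in $\Delta'_{i-1}$. By minimality, $C_n=R$ and $\Pi'_i\neq\Pi'_{i+1}$.

Cut $\Sigma$ along $\Delta'_0$. Then $A$ and $B$ become disjoint arcs, from $A'^+$ to $A'^-$ and from $B'^+$ to $B'^-$. View this four-holed sphere as a square pillowcase with $A$ and $B$ as its vertical sides. The curve $C_1$ is isotopic to a curve of constant slope, which is not vertical because $C_1$ is nonseparating in $\Sigma$. So $C_1$ crosses $A$ and $B$ alternately.

Suppose it crosses each only once, and, by symmetry, that $\Delta'_1=\{C_1,B'\}$. The bandsum $B^*$ of $A$ and $B$ along an arc of $C_1$ misses $C_1$ and crosses $B'$ once. Then $\{A,B^*\}$ is dual to $\Delta'_1$, contradicting the choice of $n$.

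So $C_1$ crosses the arc $A$ at least twice, and a subarc of it between consecutive crossings is a wave of $\Pi'_1$ based at $C_1$. By Lemma \ref{nesting}, applied in $H'$, the curve $A$ contains a wave of $\Pi'_i$ based at $C_i$ for every $i$. In particular, $A$ is nonpositive for every $C_i$. The last of these waves is a meridional wave of $R$, since surgery along it yields the other two curves of $\Pi'_n$.

It remains to show that $\Delta$ is taut for $R$. First note that $\Delta$ is taut for $C_i$ provided no edge in the graph of $C_i$ joins a vertex to itself. Indeed, since $C_i$ crosses $A$ in both directions, some component of $C_i\setminus A$ runs from $A^+$ back to $A^+$. In the absence of loops, this arc crosses $B$ at least once, and always in the same direction. So $A^+$ is joined to both $B^+$ and $B^-$. The same is true of $A^-$, and the graph contains a 4-cycle.

Now $C_1$ has no loops, as it crosses $A$ and $B$ alternately. And if $\Delta$ is taut for $C_i$, then $C_{i+1}$ has no loops, because a loop would be a wave of $\Delta$ missing $C_i$. By induction, $\Delta$ is taut for $C_n=R$.
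\end{proof}

\begin{lem}\textbf{\emph{Meridional waves in the reducible cases.}}\hfill
\label{reducible}

Suppose $M$ is $S^1\times S^2$ or $(S^1\times S^2)\;\#\;L(p,q)$. Then some pair of $H$ is taut for $R$ and contains a meridional wave of $R$.
\end{lem}

\begin{proof}
The handlebodies have a common meridian $E$. For if the curve given by Haken's lemma separates, the splitting is a sum of two genus one splittings. Since $H_1(M)$ is infinite, the two solid tori of one summand then have the same meridian.

Since $R$ crosses $E$, Remark \ref{outermost}, applied twice in $H'$, shows that $E$ contains a meridional wave of $R$, and that $R$ contains a wave $v$ of $E$ along which surgery yields curves bounding disks in $H'$. In particular, $R$ is nonpositive for $E$.

Complete $E$ to a pair $\{E,B\}$ of $H$ with $|B\cap R|$ minimal, and suppose a wave $u$ of this pair misses $R$. By Lemma \ref{surgery}(2), $u$ is based at $E$. By Lemma \ref{unique}, with $E$ and $R$ in place of $R$ and $\Gamma$, surgery along $u$ and surgery along $v$ yield the same two distinct nonseparating curves. These bound disks in $H'$, and also in $H$, since they do not cross $E\cup B$. So $H$ and $H'$ share a pair, and therefore share all their meridians. But $R$ is not a meridian of $H$. Hence $u$ does not exist, and $\{E,B\}$ is taut.
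\end{proof}

\end{document}
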